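\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rad}{\mathcal{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hess}{\mathrm{Hess}}

\title{On a dimension-free waist inequality for arbitrary compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huo, Ouyang, Shi and Tsukamoto proved a waist inequality whose scale factor does not degenerate in high dimensions.
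It requires the domain to lie in a stable range of dimensions, and they asked whether this is necessary.
Our first main result removes the restriction for the full range of exponents, with a smaller but still dimension-free scale factor.
In particular their original inequality holds without the restriction at all sufficiently small scales.
Our second main result shows that it holds at every scale when the exponent is at most a fixed fraction of the largest admissible one.
The proofs rest on a Johnson--Lindenstrauss lemma with continuous parameters.
\end{abstract}

\section{Introduction}

\subsection{Background and basic definitions}

A waist inequality says that a continuous map from a large space to a space of low dimension must have a large fiber.
The model case is Gromov's theorem on maps from the round sphere to a Euclidean space \cite{Gromov waist}.
This paper concerns a version in which the domain has arbitrary topology and its size is measured through a map to a Hilbert space.

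Let us fix the terminology.
All simplicial complexes are finite, and a \textbf{compactum} is a nonempty compact metrizable space.
Let $P$ be a compactum, $E$ a real Hilbert space and $\Phi:P\to E$ a continuous map.
For an integer $d\geq 0$ the \textbf{$d$-radius} of $\Phi$ is
\[ \rad_d(\Phi)=\inf\ \sup_{x\in P}\left|\Phi(x)-\psi(\varphi(x))\right|, \]
where the infimum runs over all simplicial complexes $K$ with $\dim K\leq d$ and all continuous maps $\varphi:P\to K$ and $\psi:K\to E$.
This is a form of the Alexandrov width; see \cite{Gromov filling}.
For a compact set $A\subset E$ and $r>0$, the \textbf{covering number} $\#(A,r)$ is the least number of sets of diameter less than $r$ which cover $A$.
It makes no difference whether these sets are required to be open.
Given a continuous map $f:P\to Q$ to another compactum, we put
\[ N(\Phi,f,r)=\sup_{y\in Q}\#\left(\Phi(f^{-1}(y)),r\right). \]

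We are interested in lower bounds for $N(\Phi,f,r)$ in terms of $\rad_d(\Phi)$.
When $Q$ is a point, a theorem of Nabutovsky \cite{Nabutovsky} gives
\[ \#(\Phi(P),r)\geq \left(\frac{\rad_d(\Phi)}{4(d+1)r}\right)^{d+1}. \]
The factor $1/(4(d+1))$ makes this bound empty if $r/\rad_d(\Phi)$ is fixed and $d\to\infty$, which is the regime that occurs in mean dimension theory.
Huo, Ouyang, Shi and Tsukamoto found the following substitute in connection with their Hurewicz-type inequality for mean dimension \cite[Theorem 1.6]{HOST}.
(They rescale the Euclidean norm by a constant, which does not affect the statement.)

\begin{theorem}[Huo--Ouyang--Shi--Tsukamoto 2026]\label{theorem: HOST}
Let $3\leq d<n$.
Let $f:P\to Q$ be a continuous map between simplicial complexes with
\[ \dim P\leq 2d-1,\qquad q:=\dim Q\leq d-3, \]
and let $\Phi:P\to\R^n$ be continuous.
Let $0<s<d-q-2$ and put
\begin{equation}\label{eq: kappa}
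\kappa=1-\frac{s+2}{d-q}.
\end{equation}
Then for every $r>0$
\begin{equation}\label{eq: HOST}
N(\Phi,f,r)\geq \frac{1}{q+1}\left(\frac{\kappa\,\rad_d(\Phi)}{r}\right)^s.
\end{equation}
\end{theorem}

The scale factor in \eqref{eq: HOST} depends only on the relative loss in the exponent.
It involves none of the four dimensions $n$, $d$, $\dim P$ and $\dim Q$ separately.
We call an estimate with this property \textbf{dimension-free}.

The hypothesis $\dim P\leq 2d-1$ comes from the Freudenthal suspension theorem.
It is a serious restriction.
For instance, it excludes a ball of dimension $2d$ and every infinite dimensional compactum.
For unrestricted $P$ the paper \cite{HOST} gives a weaker inequality with worse constants, and it leaves the following question open \cite[Remark 1.7]{HOST}.

\begin{problem}\label{main problem}
Is the hypothesis $\dim P\leq 2d-1$ necessary for the waist inequality \eqref{eq: HOST}?
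\end{problem}

\subsection{Main results}

In the next three statements the data are as follows:
\begin{equation}\label{eq: setting}
\begin{gathered}
\text{$P$ and $Q$ are compacta, $E$ is a real Hilbert space,}\\
\text{$f:P\to Q$ and $\Phi:P\to E$ are continuous,}\\
\text{$q$ and $d$ are integers with $\dim Q\leq q\leq d-3$.}
\end{gathered}
\end{equation}
Nothing is assumed about $\dim P$ or $\dim E$, and both may be infinite.
The first main result is a dimension-free waist inequality in this generality, for the same exponents as in Theorem \ref{theorem: HOST}.

\begin{theorem}\label{theorem: main}
There is an absolute constant $C_0\geq 1$ such that the function
\[ c(\kappa)=(\kappa/2)^{C_0/\kappa}\qquad (0<\kappa<1) \]
has the following property.
Assume \eqref{eq: setting}, let $0<s<d-q-2$, and define $\kappa$ by \eqref{eq: kappa}.
Then for every $r>0$
\[ N(\Phi,f,r)\geq \frac{1}{q+1}\left(\frac{c(\kappa)\,\rad_d(\Phi)}{r}\right)^s. \]
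\end{theorem}

At small scales the loss in the scale factor disappears, and we recover \eqref{eq: HOST} itself, even without its factor $\kappa$.

\begin{corollary}\label{cor: small scales}
In the situation of Theorem \ref{theorem: main}, if $0<r\leq c(\kappa/2)^{2/\kappa}\,\rad_d(\Phi)$ then
\begin{equation}\label{eq: strong}
N(\Phi,f,r)\geq \frac{1}{q+1}\left(\frac{\rad_d(\Phi)}{r}\right)^s.
\end{equation}
\end{corollary}

The second main result gives the same conclusion at all scales, for exponents up to a fixed fraction of $d-q$.

\begin{theorem}\label{theorem: all scales}
There is an absolute constant $\gamma>0$ such that, assuming \eqref{eq: setting}, the inequality \eqref{eq: strong} holds for all $0<s\leq\gamma(d-q)$ and all $r>0$.
\end{theorem}

\begin{remark}
Thus the hypothesis $\dim P\leq 2d-1$ is not needed for a dimension-free inequality.
If one insists on the precise factor $\kappa$, our answer to Problem \ref{main problem} is incomplete.
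Since \eqref{eq: HOST} is trivial for $r\geq\kappa\rad_d(\Phi)$, the case which we do not decide is
\[ s>\gamma(d-q)\quad\text{and}\quad c(\kappa/2)^{2/\kappa}<\frac{r}{\rad_d(\Phi)}<\kappa. \]
There we obtain \eqref{eq: HOST} only with $c(\kappa)$ in place of $\kappa$.
\end{remark}

When $Q$ is a point, the Johnson--Lindenstrauss lemma \cite{JL} is a natural means of eliminating the ambient dimension.
Cohen, DeVore, Petrova and Wojtaszczyk \cite{CDPW} used it to bound nonlinear widths by entropy numbers.
For a general base, each fiber needs its own linear map, and these maps must vary continuously.
We have no control on the number of simplices of $Q$, so a union bound is not available.
The following theorem overcomes this difficulty.

\begin{theorem}\label{theorem: JL}
Let $Q$ be a simplicial complex with $\dim Q\leq q$.
Let $v_1,\dots,v_J:Q\to\R^n$ and $w_1,\dots,w_J:Q\to[0,1]$ be continuous maps with $|v_j|\equiv 1$ and $\sum_j w_j\equiv 1$.
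Let $\varepsilon,\delta\in(0,1]$, and let $k$ be an integer with
\[ k\geq \frac{5(q+1)}{\varepsilon}+\frac{50}{\varepsilon^2}\log\frac{e}{\delta}. \]
Then there is a continuous map $T:Q\to\Hom(\R^n,\R^k)$ such that
\[ 1-\varepsilon\leq |T(y)v_j(y)|^2\leq 1+\varepsilon\qquad\text{whenever } w_j(y)\geq\delta. \]
\end{theorem}

Taking $Q$ to be a point and $w_j=\delta=1/J$ gives the classical lemma.

We prove Theorem \ref{theorem: JL} in \S\ref{section: JL} by estimating the Morse index of a potential on the space of linear maps.
In \S\ref{section: main} we combine it with a projection to a cubical skeleton in the manner of Federer--Fleming \cite{FF}.
The idea of using Morse theory on a sphere to avoid an obstacle over all points of the base is due to \cite{HOST}.
We apply it to a union of affine subspaces.
This proves Theorem \ref{theorem: main} when $d-q$ is comparable to $d$.
In the remaining case it lets us replace $P$ by a complex of dimension $2d-1$, to which we apply Theorem \ref{theorem: HOST}.
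Theorem \ref{theorem: all scales} is deduced in \S\ref{section: all scales} with the help of Maurey's sampling argument \cite{Pisier}.

\section{Proof of Theorem \ref{theorem: JL}}\label{section: JL}

\subsection{Preparations on continuous selections}

We call a space \textbf{$(q-1)$-connected} if it is nonempty and every continuous map to it from a sphere of dimension at most $q-1$ is null-homotopic.
For $q=0$ this just means that the space is nonempty.
The first lemma is a form of Uspenskij's selection theorem \cite{Uspenskij}. We include the proof.

\begin{lemma}\label{lemma: selection}
Let $Q$ be a simplicial complex with $\dim Q\leq q$, let $M$ be a manifold, and let $\Omega\subset Q\times M$ be open.
Suppose that $\Omega_y=\{\theta\mid (y,\theta)\in\Omega\}$ is $(q-1)$-connected for every $y\in Q$.
Then there is a continuous map $\theta:Q\to M$ with $\theta(y)\in\Omega_y$ for all $y$.
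\end{lemma}

\begin{proof}
We will choose finite families $\mathcal{A}_0,\dots,\mathcal{A}_q$ of closed subsets of $Q$, each of whose interiors cover $Q$.
Let $\Delta_j$ be the simplicial complex whose vertex set is the disjoint union of $\mathcal{A}_0,\dots,\mathcal{A}_j$.
Its simplices are the collections which have a common point and contain at most one member of each family.
Let $\Delta_j(y)$ be the subcomplex spanned by the members containing $y$.
Together with the families we construct continuous maps $g_j:\Delta_j\to M$ such that
\[ g_j(\Delta_j(y))\subset\Omega_y\qquad(y\in Q). \]

We start from $\Delta_{-1}=\emptyset$. Suppose that $g_{j-1}$ is given and $j\leq q$.
For $y\in Q$ we have $\dim\Delta_{j-1}(y)\leq q-1$.
So the restriction of $g_{j-1}$ to $\Delta_{j-1}(y)$ extends to a map $h_y$ from the cone over this complex into $\Omega_y$.
(The cone over the empty set is a point.)
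Take a closed neighborhood $A_y$ of $y$ so small that $A_y\times\mathrm{Im}(h_y)\subset\Omega$ and $A_y$ misses every previously chosen set not containing $y$.
Let $\mathcal{A}_j$ consist of finitely many $A_y$ whose interiors cover $Q$.
The link of the vertex $A_y$ in $\Delta_j$ lies in $\Delta_{j-1}(y)$, so we can extend $g_{j-1}$ over the star of this vertex by $h_y$.
No simplex contains two new vertices. Hence this defines $g_j$, and it has the required property.

Now subdivide $Q$ so that the open star of each vertex is contained in some member of each $\mathcal{A}_j$.
Let $Q'$ be the barycentric subdivision.
If a vertex $b$ of $Q'$ is the barycenter of a $j$-simplex, choose $\alpha(b)\in\mathcal{A}_j$ containing the open star of $b$ in $Q'$.
The vertices of one simplex of $Q'$ have distinct values of $j$.
Therefore $\alpha$ extends to a simplicial map $Q'\to\Delta_q$ with $\alpha(y)\in\Delta_q(y)$.
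We take $\theta=g_q\circ\alpha$.
\end{proof}

By the \textbf{index} of a possibly degenerate critical point we mean the number of negative eigenvalues of the Hessian.

\begin{lemma}\label{lemma: Morse}
Let $M$ be a $(q-1)$-connected smooth manifold without boundary, and let $u:M\to[0,\infty)$ be smooth and proper.
Suppose that every critical point in $\{u\geq a\}$ has index at least $q+1$.
Then $\{u<a\}$ is $(q-1)$-connected.
\end{lemma}

\begin{proof}
A minimum point of $u$ has index zero, so $\{u<a\}$ is nonempty.
Consider a map $S^j\to\{u<a\}$ with $j\leq q-1$.
It extends to a map of the disk $D^{j+1}$ into $\{u\leq b\}$ for some regular value $b>a$.
Choose a regular value $a'<a$ which exceeds the values of $u$ on the image of $S^j$.
If $a'$ is close enough to $a$ then, by compactness, all critical points in $\{a'\leq u\leq b\}$ have index at least $q+1$.
The same is true for a Morse function on this compact set which is $C^2$-close to $u$ and equals $u$ near the boundary.
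Hence, up to homotopy, $\{u\leq b\}$ is obtained from $\{u\leq a'\}$ by attaching cells of dimension at least $q+1$ \cite[\S 3]{Milnor}.
As $j+1\leq q$, the disk can be deformed into $\{u\leq a'\}$ relative to its boundary.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: JL}}

Put $\alpha=\varepsilon/5$. The assumption on $k$ gives
\begin{equation}\label{eq: k}
\alpha k\geq q+1,\qquad \alpha^2k\geq 2\log(e/\delta)\geq 2.
\end{equation}
Set
\[ t_+=\frac{1+2\alpha}{1-\alpha}\,k\leq(1+4\alpha)k,\qquad t_-=\frac{1-2\alpha}{1+\alpha}\,k\geq(1-3\alpha)k. \]
For $z\in\R^k$ write $t=|z|^2$ and define
\[ \psi_+(z)=e^{-\alpha(t_+-t)/2},\qquad \psi_-(z)=e^{-\alpha(t-t_-)/2},\qquad \psi=\psi_++\psi_-. \]
We have $\Hess\,\psi_\pm=(\pm\alpha I+\alpha^2zz^{\top})\psi_\pm$, so
\begin{equation}\label{eq: semiconvex}
\Hess\,\psi\geq-\alpha\psi I.
\end{equation}
Let $\mathcal{L}=\Delta-\langle z,\nabla\rangle$ be the Ornstein--Uhlenbeck operator. A direct computation gives
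\begin{align*}
(\mathcal{L}+2\alpha^2k)\psi_+&=(1-\alpha)\,\alpha(t_+-t)\,e^{-\alpha(t_+-t)/2},\\
(\mathcal{L}+2\alpha^2k)\psi_-&=(1+\alpha)\,\alpha(t-t_-)\,e^{-\alpha(t-t_-)/2}.
\end{align*}
Since $xe^{-x/2}\leq 2/e$ for all real $x$, it follows that
\begin{equation}\label{eq: Lyapunov}
\mathcal{L}\psi\leq-2\alpha^2k\,\psi+2.
\end{equation}

For $y\in Q$ and $S\in\Hom(\R^n,\R^k)$ we define
\[ u_y(S)=\sum_{j=1}^J w_j(y)\,\psi\left(Sv_j(y)\right). \]

\begin{claim}
For each $y\in Q$ the set $\{S\mid u_y(S)<1\}$ is $(q-1)$-connected.
\end{claim}

\begin{proof}
Let $V$ be the span of those $v_j(y)$ for which $w_j(y)>0$.
The value $u_y(S)$ depends only on $S|_V$.
So it suffices to consider $u_y$ as a function on $\Hom(V,\R^k)$, where it is proper.
We give this space the Hilbert--Schmidt inner product and denote its Ornstein--Uhlenbeck operator again by $\mathcal{L}$.
For a unit vector $v\in V$, the map $S\mapsto Sv$ is an orthogonal projection followed by an isometry onto $\R^k$.
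Hence \eqref{eq: semiconvex} and \eqref{eq: Lyapunov} give
\[ \Hess\,u_y\geq-\alpha u_yI,\qquad \mathcal{L}u_y\leq-2\alpha^2k\,u_y+2. \]
At a critical point with $u_y\geq1$, we get from \eqref{eq: k}
\[ \mathrm{tr}\,\Hess\,u_y=\mathcal{L}u_y\leq-\alpha^2k\,u_y. \]
Every eigenvalue is at least $-\alpha u_y$, so at least $\alpha k\geq q+1$ of them are negative.
Now apply Lemma \ref{lemma: Morse}.
\end{proof}

By Lemma \ref{lemma: selection} there is a continuous map $S:Q\to\Hom(\R^n,\R^k)$ with $u_y(S(y))<1$ for all $y$.
Suppose $w_j(y)\geq\delta$ and put $z=S(y)v_j(y)$.
Then $\psi_\pm(z)<1/\delta$.
Since $(2/\alpha)\log(1/\delta)\leq\alpha k$, we get
\[ (1-4\alpha)k\leq t_--\alpha k\leq|z|^2\leq t_++\alpha k\leq(1+5\alpha)k. \]
Thus $T(y)=S(y)/\sqrt{k}$ has the property stated in Theorem \ref{theorem: JL}.

\section{Proof of Theorem \ref{theorem: main}}\label{section: main}

\subsection{Preparations on the $d$-radius}\label{subsection: preparations}

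Theorems \ref{theorem: main} and \ref{theorem: all scales} are both upper bounds for $\rad_d(\Phi)$ under an assumption of the form
\begin{equation}\label{eq: N}
N(\Phi,f,r)\leq N,
\end{equation}
where $N$ is a natural number. We first simplify the spaces involved.

Assume \eqref{eq: N}.
Since $P$ is compact, each $y\in Q$ has an open neighborhood $V$ such that $\Phi(f^{-1}(V))$ is covered by $N$ open sets of diameter less than $r$.
Call such a set $V$ \textbf{small}.
As $\dim Q\leq q$, there is a finite cover of $Q$ by small sets whose nerve has dimension at most $q$.
A partition of unity gives a map $g$ from $Q$ to the nerve, each of whose fibers lies in a small set.
So \eqref{eq: N} remains true with $g\circ f$ in place of $f$.
We may also add a disjoint $q$-simplex to the nerve.

Next, $\Phi$ is a uniform limit of its compositions with orthogonal projections of finite rank.
These projections do not increase covering numbers, and $\rad_d$ is continuous with respect to the uniform norm.
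Finally, $\rad_d$ does not change when the target is included in a larger Hilbert space.

Therefore we assume from now on that \textit{$Q$ is a simplicial complex of dimension $q$ and $E$ is a Euclidean space}.
We fix a topological embedding $Q\subset\R^{2q+1}$.
The letter $C$ stands for absolute constants, all at least $1$, whose values may change from one occurrence to the next.

For a vertex $v$ of $Q$, let $\beta_v:Q\to[0,1]$ be the corresponding barycentric coordinate.
At each point at most $q+1$ of these functions are positive, so one of them is at least $1/(q+1)$.

\begin{lemma}\label{lemma: centers}
Assume \eqref{eq: N}.
After subdividing $Q$, we can find points $c_{v,1},\dots,c_{v,N}\in E$ for each vertex $v$ such that
\[ \beta_v(f(x))>0\quad\Longrightarrow\quad\min_i|\Phi(x)-c_{v,i}|<r/\sqrt{2}. \]
\end{lemma}

\begin{proof}
Subdivide $Q$ until the open stars of all vertices are small.
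By Jung's theorem \cite{Jung}, a subset of a Euclidean space of diameter less than $r$ lies in an open ball of radius $r/\sqrt2$.
\end{proof}

\begin{lemma}\label{lemma: fibers}
Let $\varphi:P\to K$ be a continuous map to a simplicial complex with $\dim K\leq d$.
If $\Phi(\varphi^{-1}(z))$ has diameter less than $b$ for every $z\in K$, then $\rad_d(\Phi)\leq b$.
\end{lemma}

\begin{proof}
By compactness we can subdivide $K$ so that $\Phi(\varphi^{-1}(U))$ has diameter less than $b$ whenever $U$ is the open star of a vertex.
Send each vertex to a point of the corresponding set $\Phi(\varphi^{-1}(U))$, or to $0$ if this set is empty.
The piecewise linear extension $\psi$ satisfies $|\Phi-\psi\circ\varphi|<b$.
\end{proof}

\subsection{Projection to a cubical skeleton}

We begin with an estimate which still depends on the ambient dimension.

\begin{proposition}\label{prop: cubical}
Let $q+3\leq d<n$ and $0<\sigma<d-q-2$. Put
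\[ \eta=d-q-2-\sigma,\qquad W=\left(\frac{10n}{d+1}\right)^{3(d+1)/2}. \]
If $F:P\to\R^n$ is continuous and $N(F,f,\rho)\leq N$, then
\[ \rad_d(F)\leq\frac{5n\rho}{\eta}\left((q+1)NW\right)^{1/\sigma}. \]
\end{proposition}

\begin{proof}
Set $p=d+1$ and
\begin{equation}\label{eq: ell}
\ell=\frac{2\sqrt2\,n\rho}{\eta}\left((q+1)NW\right)^{1/\sigma},\qquad L=\frac{\ell}{\sqrt n}.
\end{equation}
Note that $\ell\geq\rho$.
A \textbf{wall} is an affine subspace of $\R^n$ obtained by prescribing $p$ of the coordinates to have given values in $L\Z$.
Let $Z$ be the union of all walls.
We will move $F$ off $Z$ by a translation which depends on the point of the base.

For $c\in\R^n$ let $\mathcal{W}(c)$ be the set of walls at distance at most $2\ell$ from $c$.
There are $\binom np\leq(en/p)^p$ choices for the set of prescribed coordinates.
For each choice, we have to count the points of $\Z^p$ in a ball of radius $2\sqrt n$.
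The unit cubes centered at these points lie in a ball of radius $\frac52\sqrt n$, and the unit ball of $\R^p$ has volume at most $(2\pi e/p)^{p/2}$.
So there are at most $(11\sqrt{n/p})^p$ such points.
Since $11e<10^{3/2}$, we get $|\mathcal{W}(c)|\leq W$.

Take the points $c_{v,i}$ given by Lemma \ref{lemma: centers} for $F$ and $\rho$.
For $y\in Q$ and $\theta\in\R^n$ define
\[ u_y(\theta)=\sum_v\beta_v(y)\sum_{i=1}^N\ \sum_{\Pi\in\mathcal{W}(c_{v,i})}
\left(\dist(c_{v,i}+\theta,\Pi)^2+\rho^2\right)^{-\sigma/2}. \]
Let $M=\{\theta\in\R^n\mid|\theta|=\ell\}$, and put
\[ a=NW\left(\frac{2n}{\eta\ell}\right)^\sigma=\frac{(2\rho^2)^{-\sigma/2}}{q+1}. \]
The second equality follows from \eqref{eq: ell}.

\begin{claim}
For each $y\in Q$ the set $\{\theta\in M\mid u_y(\theta)<a\}$ is $(q-1)$-connected.
\end{claim}

\begin{proof}
We abbreviate $u=u_y$ and write
\[ u=\sum_\nu w_\nu h_\nu^{-\sigma/2},\qquad h_\nu=|e_\nu|^2+\rho^2,\qquad e_\nu=P_\nu(\theta-\theta_\nu). \]
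Here $w_\nu\geq0$, $\sum_\nu w_\nu\leq NW$, the $\theta_\nu$ are fixed vectors, and the $P_\nu$ are orthogonal projections of rank $p$.
Fix a point $\theta\in M$ with $u\geq a$, and put $A=\sum_\nu w_\nu h_\nu^{-\sigma/2-1}>0$.
The Euclidean Hessian satisfies
\[ -\Hess\,u=\sigma\sum_\nu w_\nu h_\nu^{-\sigma/2-1}\left(P_\nu-(\sigma+2)\frac{e_\nu e_\nu^{\top}}{h_\nu}\right). \]
Hence all eigenvalues of $-\Hess\,u$ are at most $\sigma A$, and their sum is at least $\sigma A(p-\sigma-2)$.

The Cauchy--Schwarz inequality gives $|\nabla u|\leq\sigma\sqrt{uA}$.
H\"older's inequality gives $u^{\sigma+2}\leq A^\sigma(NW)^2$, so that
\[ \sqrt{u/A}\leq(NW/u)^{1/\sigma}\leq(NW/a)^{1/\sigma}=\frac{\eta\ell}{2n}. \]
Consequently
\[ \frac{|\nabla u|}{\ell}\leq\tau:=\frac{\sigma A\eta}{2n}. \]
Let $j$ be the number of eigenvalues of $-\Hess\,u$ which exceed $\tau$.
Then $j\sigma A+n\tau\geq\sigma A(p-\sigma-2)$, and so
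\[ j\geq p-\sigma-2-\frac\eta2=q+1+\frac\eta2. \]
Thus $j\geq q+2$.
The span of the corresponding eigenvectors meets the tangent space of $M$ in a subspace of dimension at least $q+1$.
For a unit vector $\xi$ in this subspace, the Hessian of $u|_M$ takes the value
\[ \Hess\,u(\xi,\xi)-\frac{\langle\nabla u,\theta\rangle}{\ell^2}<-\tau+\frac{|\nabla u|}{\ell}\leq0. \]
So every critical point of $u|_M$ with $u\geq a$ has index at least $q+1$.
The sphere $M$ has dimension $n-1>q$, and Lemma \ref{lemma: Morse} applies.
\end{proof}

By Lemma \ref{lemma: selection} we get a continuous map $\theta:Q\to M$ with $u_y(\theta(y))<a$.
We check that $G(x)=F(x)+\theta(f(x))$ never lies in $Z$.
Suppose that $G(x)$ lies on a wall $\Pi$, and put $y=f(x)$.
Choose $v$ with $\beta_v(y)\geq1/(q+1)$ and then $i$ with $|F(x)-c_{v,i}|<\rho$.
We have $\dist(c_{v,i}+\theta(y),\Pi)<\rho\leq\ell$, and in particular $\Pi\in\mathcal{W}(c_{v,i})$.
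The corresponding term of $u_y(\theta(y))$ is already at least $a$, a contradiction.

It remains to project $\R^n\setminus Z$ to a $d$-dimensional complex.
For $z\notin Z$, let $m_j$ be a point of $L\Z$ nearest to $z_j$.
Let $t(z)$ be the $(d+1)$-th smallest of the numbers $|z_j-m_j|$.
This is a positive continuous function of $z\in\R^n\setminus Z$. Define
\[ \pi(z)_j=m_j+\frac L2\,\max\left(-1,\min\left(1,\frac{z_j-m_j}{t(z)}\right)\right). \]
If $z_j\in\frac L2+L\Z$ then both choices of $m_j$ give $\pi(z)_j=z_j$. So $\pi$ is well defined and continuous.
All but at most $d$ coordinates of $\pi(z)$ belong to $\frac L2+L\Z$.
Hence the compact set $\pi(G(P))$ lies in a finite union of cubes of dimension $d$ of a cubical lattice.
Moreover $|\pi(z)-z|\leq L\sqrt n/2=\ell/2$.
We conclude that $\rad_d(F)\leq3\ell/2$, which gives the statement.
\end{proof}

\subsection{Elimination of the ambient dimension}

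We now use Theorem \ref{theorem: JL} to remove $n$ from Proposition \ref{prop: cubical}.

\begin{proposition}\label{prop: no ambient}
There is an absolute constant $C_1\geq1$ with the following property.
Let $q\leq d-3$ and $0<\sigma<d-q-2$. Assume \eqref{eq: N}, and put
\[ \eta=d-q-2-\sigma,\qquad\lambda=1+\frac{\log N}{d}. \]
Then
\[ \rad_d(\Phi)\leq\frac d\eta\,(C_1\lambda)^{3d/\sigma}\,N^{1/\sigma}\,r. \]
\end{proposition}

\begin{proof}
Take the points $c_{v,i}$ of Lemma \ref{lemma: centers}.
We apply Theorem \ref{theorem: JL} with the following data.
\begin{itemize}
\item The indices are the ordered pairs $((v,i),(v',i'))$.
\item The weight of such a pair is $\beta_v\beta_{v'}/N^2$.
\item Its vector is the constant unit vector in the direction of $c_{v,i}-c_{v',i'}$, or an arbitrary one if these points coincide.
\item We take $\varepsilon=1/2$ and $\delta=(2(q+1)N)^{-2}$.
\end{itemize}
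We obtain an integer $k\leq C\lambda d$ and a continuous map $T:Q\to\Hom(E,\R^k)$ such that
\begin{equation}\label{eq: bi-Lipschitz}
\tfrac12|c_{v,i}-c_{v',i'}|\leq|T(y)(c_{v,i}-c_{v',i'})|\leq2|c_{v,i}-c_{v',i'}|
\end{equation}
whenever $\beta_v(y)$ and $\beta_{v'}(y)$ are both at least $1/(2q+2)$.

The open sets
\[ O_{v,i}=\left\{x\in P\ \middle|\ \beta_v(f(x))>\frac1{2q+2},\ |\Phi(x)-c_{v,i}|<r\right\} \]
cover $P$.
Take a partition of unity $(\chi_{v,i})$ subordinate to them, and define
\[ \Psi:P\to\R^k,\qquad\Psi(x)=\sum_{v,i}\chi_{v,i}(x)\,T(f(x))c_{v,i}. \]
If $x\in O_{v,i}\cap O_{v',i'}$ then $|c_{v,i}-c_{v',i'}|<2r$.
So \eqref{eq: bi-Lipschitz} gives
\begin{equation}\label{eq: Psi}
|\Psi(x)-T(f(x))c_{v,i}|\leq4r\qquad(x\in O_{v,i}).
\end{equation}

Fix $y\in Q$ and choose $v$ with $\beta_v(y)\geq1/(q+1)$.
The fiber $f^{-1}(y)$ is covered by $O_{v,1},\dots,O_{v,N}$.
By \eqref{eq: Psi}, its image under $\Psi$ is covered by $N$ balls of radius $4r$. Thus
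\[ N(\Psi,f,9r)\leq N. \]
Furthermore, if $x\in O_{v,i}$ and $x'\in O_{v,i'}$ lie in this fiber, then \eqref{eq: bi-Lipschitz} and \eqref{eq: Psi} give
\[ |\Phi(x)-\Phi(x')|\leq2r+2|T(y)(c_{v,i}-c_{v,i'})|\leq18r+2|\Psi(x)-\Psi(x')|. \]
Since $P\times P$ is compact, there is $\zeta>0$ such that
\begin{equation}\label{eq: decoding}
|f(x)-f(x')|<\zeta\quad\Longrightarrow\quad|\Phi(x)-\Phi(x')|<19r+2|\Psi(x)-\Psi(x')|.
\end{equation}
Here we use the embedding $Q\subset\R^{2q+1}$.

For $\Lambda>0$ consider the map
\[ F=(\Psi,\Lambda f):P\to\R^{k+2q+1}\subset\R^n,\qquad n=\max(k+2q+1,d+1)\leq C\lambda d. \]
Its second component is constant on each fiber of $f$.
Hence $N(F,f,9r)\leq N$, whatever the value of $\Lambda$.
We apply Proposition \ref{prop: cubical}, noting that
\[ W\leq(C\lambda)^{2d},\qquad q+1\leq2^d,\qquad d/\sigma\geq1. \]
This yields
\[ \rad_d(F)<R:=\frac d\eta\,(C\lambda)^{3d/\sigma}N^{1/\sigma}r. \]
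The number $R\geq r$ does not depend on $\Lambda$, so we may take $\Lambda=2R/\zeta$.

There are a simplicial complex $K$ with $\dim K\leq d$ and maps $\varphi:P\to K$, $\psi:K\to\R^n$ with $|F-\psi\circ\varphi|<R$.
If $\varphi(x)=\varphi(x')$ then $|F(x)-F(x')|<2R$.
This implies $|f(x)-f(x')|<\zeta$ and $|\Psi(x)-\Psi(x')|<2R$.
By \eqref{eq: decoding} and Lemma \ref{lemma: fibers},
\[ \rad_d(\Phi)\leq19r+4R\leq23R. \]
The factor $23$ can be absorbed into $C_1$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: main}}

The bound in Proposition \ref{prop: no ambient} deteriorates when $d-q$ is much smaller than $d$.
In that case we use it with $2d-1$ in place of $d$, where it is always efficient.

\begin{proposition}\label{prop: stable range}
There is an absolute constant $C_2\geq1$ with the following property.
Let $q\leq d-3$, assume \eqref{eq: N}, and put $R=C_2N^{3/d}r$.
Then there are a simplicial complex $P'$ with $\dim P'\leq2d-1$ and continuous maps $f':P'\to Q$, $\Phi':P'\to E$ such that
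\[ N(\Phi',f',r+4R)\leq N,\qquad\rad_d(\Phi)\leq\rad_d(\Phi')+R. \]
\end{proposition}

\begin{proof}
Choose $\zeta_0>0$ such that every open ball of radius $\zeta_0$ in $Q$ is small in the sense of \S\ref{subsection: preparations}.
The complex $Q$ is a neighborhood retract of $\R^{2q+1}$.
So we can find $0<\zeta<\zeta_0/2$ and a retraction $\pi_Q$ of the open $\zeta$-neighborhood of $Q$ onto $Q$ which moves every point by less than $\zeta_0/2$.

For $\Lambda>0$ let $F=(\Phi,\Lambda f):P\to E\times\R^{2q+1}$. Then $N(F,f,r)\leq N$.
Apply Proposition \ref{prop: no ambient} to $F$, with $D=2d-1$ in place of $d$ and with $\sigma=d/2$.
The corresponding value of $\eta$ is
\[ D-q-2-\sigma\geq d/2. \]
Thus $D/\eta\leq4$ and $3D/\sigma\leq12$.
Also $\lambda=1+(\log N)/D$ satisfies $\lambda^{12}\leq Ce^{\lambda-1}\leq CN^{1/d}$.
Hence, for a suitable absolute constant $C_2$,
\[ \rad_{2d-1}(F)<C_2N^{3/d}r=R. \]
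As this holds for every $\Lambda$, we take $\Lambda=2R/\zeta$.

Choose a simplicial complex $K$ with $\dim K\leq2d-1$ and maps
\[ \varphi:P\to K,\qquad\psi=(\psi_1,\psi_2):K\to E\times\R^{2q+1} \]
with $|F-\psi\circ\varphi|<R$.
Subdivide $K$ so that the image under $\psi$ of each simplex has diameter less than $R$.
Let $P'$ be the union of the closed simplices which meet $\varphi(P)$.
For each $z\in P'$ there is $x\in P$ with $|\psi(z)-F(x)|<2R$, and therefore
\begin{equation}\label{eq: near}
|\psi_1(z)-\Phi(x)|<2R,\qquad|\psi_2(z)/\Lambda-f(x)|<\zeta.
\end{equation}
So we can define
\[ \Phi'(z)=\psi_1(z),\qquad f'(z)=\pi_Q\left(\psi_2(z)/\Lambda\right)\qquad(z\in P'). \]
Since $|\Phi-\Phi'\circ\varphi|<R$, we have $\rad_d(\Phi)\leq\rad_d(\Phi')+R$.

If $f'(z)=y$, the point $x$ in \eqref{eq: near} satisfies $|f(x)-y|<\zeta_0$.
Hence $\Phi'((f')^{-1}(y))$ lies in the $2R$-neighborhood of $\Phi(f^{-1}(V))$, where $V$ is the ball of radius $\zeta_0$ about $y$.
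As $V$ is small, this neighborhood is covered by $N$ sets of diameter less than $r+4R$.
\end{proof}

We can now finish the argument.

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Put $N=N(\Phi,f,r)$ and $m=d-q\geq3$. Our goal is
\begin{equation}\label{eq: goal}
\rad_d(\Phi)\leq c(\kappa)^{-1}\left((q+1)N\right)^{1/s}r.
\end{equation}
We use the intermediate exponent
\begin{equation}\label{eq: sigma}
\sigma=s+\frac{\kappa m}2=\frac{s+m-2}2.
\end{equation}
It satisfies $m/6\leq\sigma<m-2$ and $1-(\sigma+2)/m=\kappa/2$.

\smallskip
\noindent\textit{Case 1: $d<6m/\kappa$.}
We apply Proposition \ref{prop: no ambient}. Here $\eta=\kappa m/2$, so
\[ d/\eta\leq12/\kappa^2,\qquad d/\sigma\leq36/\kappa. \]
The elementary inequality $\lambda\leq(6/\kappa)e^{\kappa(\lambda-1)/6}$ gives
\[ \lambda^{3d/\sigma}\leq(6/\kappa)^{3d/\sigma}N^{\kappa/(2\sigma)}. \]
By \eqref{eq: sigma} and $s\leq m$, we have $(1+\kappa/2)/\sigma\leq1/s$. Therefore
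\[ \rad_d(\Phi)\leq\frac{12}{\kappa^2}\left(\frac{6C_1}{\kappa}\right)^{108/\kappa}N^{1/s}r. \]

\smallskip
\noindent\textit{Case 2: $d\geq6m/\kappa$.}
Take $P',f',\Phi'$ and $R=C_2N^{3/d}r$ from Proposition \ref{prop: stable range}.
After enlarging $E$ so that $\dim E>d$, we can apply Theorem \ref{theorem: HOST} to $f'$ and $\Phi'$ with the exponent $\sigma$.
It gives
\[ \rad_d(\Phi')\leq\frac2\kappa\left((q+1)N\right)^{1/\sigma}(r+4R). \]
Hence
\[ \rad_d(\Phi)\leq\frac{11C_2}{\kappa}\,N^{3/d}\left((q+1)N\right)^{1/\sigma}r. \]
In the present case
\[ \frac1s-\frac1\sigma=\frac{\kappa m}{2s\sigma}\geq\frac{\kappa}{2m}\geq\frac3d. \]
So we get
\[ \rad_d(\Phi)\leq\frac{11C_2}{\kappa}\left((q+1)N\right)^{1/s}r. \]

\smallskip
In both cases \eqref{eq: goal} holds once $C_0$ is a sufficiently large absolute constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: small scales}]
Keep $m$ and $\sigma$ as above, and put $t=\rad_d(\Phi)/r$ and $c=c(\kappa/2)<1$.
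The assumption $t\geq c^{-2/\kappa}$ gives
\[ t^{\sigma-s}=t^{\kappa m/2}\geq c^{-m}\geq c^{-\sigma}. \]
Theorem \ref{theorem: main} with the exponent $\sigma$ now yields
\[ (q+1)N(\Phi,f,r)\geq(ct)^\sigma\geq t^s. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{theorem: all scales}}\label{section: all scales}

\subsection{Refining the covering scale}

We keep the reductions made in \S\ref{subsection: preparations}.
The next lemma moves $\Phi$ by a fraction of $r$, and makes the fibers coverable at a much finer scale.

\begin{lemma}\label{lemma: Maurey}
Assume \eqref{eq: N}.
There is a continuous map $\Phi_1:P\to E$ such that $|\Phi_1-\Phi|<r/\sqrt2$ and, for every natural number $t$,
\[ N\left(\Phi_1,f,\frac{2r}{\sqrt t}\right)\leq\left((q+1)N\right)^t. \]
\end{lemma}

\begin{proof}
Take the points $c_{v,i}$ of Lemma \ref{lemma: centers}.
Choose a partition of unity $(\chi_{v,i})$ subordinate to the open cover of $P$ by the sets
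\[ \left\{x\in P\ \middle|\ \beta_v(f(x))>0,\ |\Phi(x)-c_{v,i}|<r/\sqrt2\right\}. \]
Put $\Phi_1(x)=\sum_{v,i}\chi_{v,i}(x)c_{v,i}$. Then $|\Phi_1-\Phi|<r/\sqrt2$.

Fix $x\in P$.
Let $\xi_1,\dots,\xi_t$ be independent random points, each equal to $c_{v,i}$ with probability $\chi_{v,i}(x)$.
Their common mean is $\Phi_1(x)$, so
\[ \mathbb{E}\left|\frac{\xi_1+\dots+\xi_t}t-\Phi_1(x)\right|^2
=\frac{\mathbb{E}|\xi_1-\Phi_1(x)|^2}t\leq\frac{\mathbb{E}|\xi_1-\Phi(x)|^2}t<\frac{r^2}{2t}. \]
Thus $\Phi_1(x)$ is within distance $r/\sqrt{2t}$ of an average of $t$ points $c_{v,i}$ with $\beta_v(f(x))>0$.
As $x$ ranges over one fiber of $f$, at most $(q+1)N$ such points occur, and hence at most $((q+1)N)^t$ averages.
The balls of radius $r/\sqrt{2t}$ about these averages have diameter less than $2r/\sqrt t$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem: all scales}}

Fix a natural number $t$ with
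\[ \frac{2}{c(1/6)\sqrt t}\leq\frac14, \]
and set $\gamma=1/(12t)$. These are absolute constants.

Put $m=d-q$, $N=N(\Phi,f,r)$ and $N_1=(q+1)N$.
Let $\Phi_1$ be the map given by Lemma \ref{lemma: Maurey}.
We apply Theorem \ref{theorem: main} to $\Phi_1$ at the scale $2r/\sqrt t$, with the exponent $s_0=(m-2)/2\geq m/6$.
The corresponding value of $\kappa$ is $(m-2)/(2m)\geq1/6$, and the function $c$ is increasing.
Therefore
\[ \rad_d(\Phi_1)\leq\frac{2r}{c(1/6)\sqrt t}\left((q+1)N_1^t\right)^{6/m}\leq\frac r4\,N_1^{12t/m}. \]
Since $1/\sqrt2+1/4<1$, we obtain
\[ \rad_d(\Phi)\leq\frac r{\sqrt2}+\rad_d(\Phi_1)\leq rN_1^{1/(\gamma m)}. \]
For $0<s\leq\gamma m$ this gives $\rad_d(\Phi)\leq rN_1^{1/s}$, which is \eqref{eq: strong}.
This completes the proof of Theorem \ref{theorem: all scales}.

\end{document}
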